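\documentclass[12pt]{article}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}

\title{A short proof of the level bound for generalized cospectral graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices whose walk matrix $W(G)$ is nonsingular. Let $Q$ be a regular orthogonal matrix that carries the adjacency matrix of $G$ to that of another graph, and let $\ell(Q)$ be the least common denominator of its entries. Wang, Luo and Wang [arXiv:2602.14213] proved that $v_p(\ell(Q))\le\frac12 v_p(\det W(G))$ for every odd prime $p$ modulo which $W(G)$ has rank $n-1$. We give a short proof that needs neither condition on $p$ and shows that
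\[
\ell(Q)^2\mid \det W(G).
\]
The proof writes $|\det W(G)|$ as a product of two lattice indices, each a multiple of $\ell(Q)$. One further paragraph replaces $\det W(G)$ by the product of the last two invariant factors of $W(G)$, which proves a conjecture of the same authors.
\end{abstract}

\section{Introduction}

Graphs $G$ and $H$ are called \emph{generalized cospectral} when their adjacency matrices $A(G)$ and $A(H)$ have the same characteristic polynomial, and so do the adjacency matrices of their complements. If in addition $H\not\cong G$, then $H$ is a \emph{generalized cospectral mate} of $G$. A graph without such a mate is \emph{determined by its generalized spectrum} (DGS). Write $e$ for the all-ones vector, and call an orthogonal matrix $Q$ \emph{regular} if $Qe=e$. By a theorem of Johnson and Newman \cite{johnson}, generalized cospectrality amounts to the existence of a regular orthogonal $Q$ with $Q^\T A(G)Q=A(H)$.

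Let $G$ have $n$ vertices and put $A=A(G)$. The graph is \emph{controllable} if its \emph{walk matrix}
\[
W=W(G)=[e,Ae,\ldots,A^{n-1}e]
\]
has nonzero determinant. Wang and Xu \cite{wang2006} noticed that in this case $Q$ has rational entries and is determined by $H$. The mates of $G$ can therefore be studied through the set $\mathcal{Q}(G)$ of rational regular orthogonal matrices $Q$ for which $Q^\T AQ$ is a $(0,1)$-matrix.

\begin{definition}[\cite{wang2006}]\normalfont
The \emph{level} $\ell(Q)$ of a rational matrix $Q$ is the least common denominator of its entries.
\end{definition}

Thus, for an integer $k$, the matrix $kQ$ is integral exactly when $\ell(Q)\mid k$. Let $L(G)$ be the least common multiple of the levels of the members of $\mathcal{Q}(G)$. A regular orthogonal matrix of level $1$ is a permutation matrix, so $G$ is DGS whenever $L(G)=1$.

Below, $v_p$ is the $p$-adic valuation and $\rank_p$ is the rank over $\Z/p\Z$. Wang showed that an odd prime $p$ can divide $L(G)$ only if $p^2\mid\det W$ \cite{wang2013}, and that $L(G)$ is odd when $2^{-\lfloor n/2\rfloor}\det W$ is odd \cite{wang2017}. For odd $p$ with $\rank_pW=n-1$, Qiu et al.~\cite{qiu2023} obtained $v_p(L(G))\le v_p(\det W)-1$. Wang, Luo and Wang then sharpened this estimate as follows.

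\begin{theorem}[\cite{wlw}]\label{wlw}
If $G$ is a controllable graph on $n$ vertices, then
\[
v_p(L(G))\le\tfrac12 v_p(\det W(G))
\]
for every odd prime $p$ with $\rank_pW(G)=n-1$.
\end{theorem}

Their proof takes an eigenvector of $A$ modulo $p^\tau$, where $\tau=v_p(L(G))$, and corrects it to a null vector of $W^\T$ modulo $p^{2\tau}$. This requires linear algebra over $\Z/p^\tau\Z$ and five lemmas, which determine the Smith normal forms of $A-\lambda I$ and of a family of augmented matrices and end in a three-case analysis. The purpose of this note is to give a much shorter proof. It uses neither hypothesis on $p$, so we state the result without them.

\begin{theorem}\label{main}
For every controllable graph $G$, we have $L(G)^2\mid\det W(G)$. Equivalently, $v_p(L(G))\le\frac12v_p(\det W(G))$ for all primes $p$.
\end{theorem}

The idea is to look at the chain of lattices
\[
\Z^n\ \subseteq\ \Z^n+Q\Z^n\ \subseteq\ (W^\T)^{-1}\Z^n .
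\]
The indices of its two steps multiply to $|\det W|$. The index of the lower step clears the denominators of $Q$ for a trivial reason, and a three-line computation shows that the index of the upper step does too. No prime is singled out, and there are no eigenvectors, congruences or cases. The same chain yields the following refinement, which was conjectured for odd $p$ at the end of \cite{wlw}.

\begin{theorem}\label{refined}
Let $G$ be a controllable graph on $n\ge2$ vertices, and let $d_1\mid\cdots\mid d_n$ be the invariant factors of $W(G)$. Then $L(G)^2\mid d_{n-1}d_n$. Equivalently, $v_p(L(G))\le\frac12(v_p(d_{n-1})+v_p(d_n))$ for all primes $p$.
\end{theorem}

The lattice setting is not new. Van Werde \cite{vw2025} and Lvov and Van Werde \cite{lvov} treated the cokernel of $W$ as a module over the ring of integer polynomials. Closest to this note is the local theory of levels of Xiang, outlined in \cite[Sec.~2.4]{xiang}. Xiang places $Q\Z^n$ between $W\Z^n$ and its dual $(W^\T)^{-1}\Z^n$, identifies the quotient of these two lattices with a cyclic module, and bounds the $p$-part of $\ell(Q)$ by the exponents of certain components of the cokernel of $W$. That cyclicity is essentially Lemma~\ref{cyclic} below, which we prove directly. What we add is Lemma~\ref{key}, which supplies the second factor $\ell(Q)$, and the index counts that use it. We know of no earlier proof of Theorem~\ref{main} or Theorem~\ref{refined}.

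Sec.~\ref{pre} lists the textbook facts that we use, and Sec.~\ref{pf} contains the whole proof of Theorem~\ref{main}, and hence of Theorem~\ref{wlw}. Theorem~\ref{refined} and some consequences are proved in Sec.~\ref{app}.

\section{Preliminaries}\label{pre}

For abelian groups $X\subseteq Y$, we write $[Y:X]=|Y/X|$. Indices multiply along a chain of subgroups, and Lagrange's theorem for $Y/X$ takes the following form.

\begin{proposition}\label{lagrange}
If $k=[Y:X]$ is finite, then $kY\subseteq X$.
\end{proposition}

A square integral matrix is \emph{unimodular} if its determinant is $\pm1$, in which case its inverse is integral. Multiplication on both sides by suitable unimodular matrices brings a nonsingular integral matrix $M$ to its Smith normal form $\diag(d_1,\ldots,d_n)$. The positive integers $d_1\mid\cdots\mid d_n$ are the \emph{invariant factors} of $M$.

\begin{proposition}\label{index}
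For a nonsingular integral matrix $M$ of order $n$, the group $\Z^n/M\Z^n$ has order $|\det M|$. More precisely, it is isomorphic to $\bigoplus_{i=1}^n\Z/d_i\Z$.
\end{proposition}

Only the statement about the order is needed for Theorem~\ref{main}.

\section{Proof of Theorem \ref{main}}\label{pf}

Fix a controllable graph $G$ and a matrix $Q\in\mathcal{Q}(G)$. Put $\ell=\ell(Q)$, $B=Q^\T AQ$, and
\[
\Gamma=\Z^n+Q\Z^n,\qquad
\Lambda=\{z\in\mathbb{Q}^n\colon\,W^\T z\in\Z^n\}.
\]
Since $Q^\T e=e$ and $Q^\T A=BQ^\T$, the matrix $Q^\T W=[e,Be,\ldots,B^{n-1}e]$ is integral, and so is its transpose $W^\T Q$. Hence
\[
\Z^n\subseteq\Gamma\subseteq\Lambda .
\]
Multiplication by $W^\T$ induces an isomorphism $\Lambda/\Z^n\cong\Z^n/W^\T\Z^n$, so Proposition~\ref{index} gives
\begin{equation}\label{product}
|\det W|=[\Lambda:\Gamma]\,[\Gamma:\Z^n].
\end{equation}

Let $u\in\Lambda$ be the solution of $W^\T u=(0,\ldots,0,1)^\T$. This vector is familiar from the controller canonical form of a linear system \cite{kailath}, and the next lemma is a matrix version of Euler's classical description of the dual of a power basis \cite[Ch.~III, \S6]{serre}.

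\begin{lemma}\label{cyclic}
Every $z\in\Lambda$ equals $f(A)u$ for some polynomial $f\in\Z[t]$.
\end{lemma}

\begin{proof}
Let $U=[u,Au,\ldots,A^{n-1}u]$. For $0\le i,j\le n-1$, the $(i,j)$-entry of $W^\T U$ is $e^\T A^{i+j}u$. By the choice of $u$, it is $0$ when $i+j<n-1$ and $1$ when $i+j=n-1$. The remaining entries are integers because, by the Cayley--Hamilton theorem, every power of $A$ is an integral combination of $I,A,\ldots,A^{n-1}$. Thus $W^\T U$ is unimodular. As $W^\T z$ is integral, there is $c\in\Z^n$ with $W^\T Uc=W^\T z$. Then $z=Uc$, and the entries of $c$ are the coefficients of the required polynomial.
\end{proof}

\begin{lemma}\label{key}
If $k$ is an integer with $ku\in\Gamma$, then $\ell\mid k$.
\end{lemma}

\begin{proof}
Write $ku=x+Qy$ with $x,y\in\Z^n$, and take any $a,b\in\Z^n$. Both $a$ and $Qb$ lie in $\Lambda$, so Lemma~\ref{cyclic} gives $f,g\in\Z[t]$ with $a=f(A)u$ and $Qb=g(A)u$. The matrices $f(A)$ and $g(A)$ are symmetric and commute, and $Q^\T f(A)Q=f(B)$. Therefore
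\begin{align*}
k\,a^\T Qb&=(ku)^\T f(A)g(A)u\\
&=x^\T g(A)\,f(A)u+y^\T Q^\T f(A)\,g(A)u\\
&=x^\T g(A)\,a+y^\T f(B)\,b,
\end{align*}
which is an integer. Letting $a$ and $b$ run over the standard basis shows that $kQ$ is integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=[\Lambda:\Gamma]$ and $m=[\Gamma:\Z^n]$. By Proposition~\ref{lagrange}, we have $ku\in\Gamma$ and $mQ\Z^n\subseteq\Z^n$. The first relation gives $\ell\mid k$ by Lemma~\ref{key}, and the second gives $\ell\mid m$. By Eq.~\eqref{product}, $\ell^2$ divides $km=|\det W|$. So $2v_p(\ell(Q))\le v_p(\det W)$ for every prime $p$, and the theorem follows on taking the maximum over $Q\in\mathcal{Q}(G)$.
\end{proof}

\section{Applications and future work}\label{app}

Our first application of Lemma~\ref{key} is the conjecture from \cite{wlw}. We keep the notation of Sec.~\ref{pf} and repeat the count inside a subgroup of $\Lambda/\Z^n$.

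\begin{proof}[Proof of Theorem \ref{refined}]
Put $D=\Lambda/\Z^n$, $K=\Gamma/\Z^n$ and $d=d_{n-1}$. Since $W$ and $W^\T$ have the same invariant factors, Proposition~\ref{index} gives $D\cong\bigoplus_{i=1}^n\Z/d_i\Z$. Multiplication by $d$ kills the first $n-1$ summands, so the subgroup $C=dD$ has order $d_n/d$. Let
\[
r=|C\cap K|,\qquad s=[C:C\cap K].
\]
From $dK\subseteq C\cap K$ we get $rdK=0$. Thus $rdQ$ is integral, that is, $\ell\mid rd$. From $sdD=sC\subseteq K$ we get $sdu\in\Gamma$, and so $\ell\mid sd$ by Lemma~\ref{key}. Hence $\ell^2$ divides $d^2rs=d^2|C|=d_{n-1}d_n$. This holds for every $Q\in\mathcal{Q}(G)$, which proves the theorem.
\end{proof}

The constant $\frac12$ cannot be lowered in either theorem: the $10$-vertex graph of \cite[Example~1]{wlw} has $v_3(\det W)=4$, and its set $\mathcal{Q}(G)$ contains a matrix of level $9$.

Bounds on levels turn into bounds on the number of mates through a result of Raza et al.

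\begin{theorem}[{\cite[Theorem 1.1 and the proof of Theorem 1.2]{raza}}]\label{raza}
Let $G$ be a controllable graph whose walk matrix has $d_{\lceil n/2\rceil}=1$ and $d_{n-1}=2$. Then any two members of $\mathcal{Q}(G)$ with the same level yield isomorphic graphs. Moreover, $\ell(Q)\mid d_n/2$ for all $Q\in\mathcal{Q}(G)$.
\end{theorem}

The last assertion goes back to \cite{qiu2023}. Counting the possible levels, as is done in \cite{raza,wlw}, now gives the following.

\begin{corollary}
Let $G$ be as in Theorem~\ref{raza}, and write $d_n=2^{m}p_1^{m_1}\cdots p_h^{m_h}$ with distinct odd primes $p_i$. Up to isomorphism, the number of generalized cospectral mates of $G$ is at most
\[
\min\bigl\{m,\lceil m/2\rceil+1\bigr\}\prod_{i=1}^h\bigl(\lfloor m_i/2\rfloor+1\bigr)-1 .
\]
\end{corollary}

\begin{proof}
By Theorems~\ref{refined} and~\ref{raza}, each level $\ell$ satisfies $\ell^2\mid 2d_n$ and $\ell\mid d_n/2$. Hence $v_2(\ell)\le\min\{m-1,\lceil m/2\rceil\}$ and $v_{p_i}(\ell)\le\lfloor m_i/2\rfloor$, and no other prime divides $\ell$. Each level accounts for at most one isomorphism class, and level $1$ accounts for that of $G$.
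\end{proof}

The corresponding bound in \cite{wlw} has $m$ in place of the minimum, so the corollary improves it when $m\ge4$.

The proofs of Theorems~\ref{main} and~\ref{refined} apply beyond graphs. They use only that $A$ is a symmetric integral matrix, that $e$ is an integral vector for which $W$ is nonsingular, and that $Q$ is a rational orthogonal matrix for which $Q^\T AQ$ and $Q^\T e$ are integral. In this generality, a square-free $\det W$ forces $Q$ to be a signed permutation matrix. This recovers Van Werde's criterion for graphs with loops \cite{vwloops}.

For simple graphs, the prime $2$ has extra structure that our argument does not use. For instance, Theorem~\ref{refined} does not recover the result of \cite{wang2017} that $L(G)$ is odd when $2^{-\lfloor n/2\rfloor}\det W$ is odd. It would be interesting to find the best bound for $v_2(L(G))$ in terms of the invariant factors of $W$.

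\begin{thebibliography}{99}

\bibitem{johnson}
C.~R.~Johnson, M.~Newman, A note on cospectral graphs, J. Combin. Theory, Ser. B 28 (1980) 96--103.

\bibitem{kailath}
T.~Kailath, Linear Systems, Prentice-Hall, 1980.

\bibitem{lvov}
N.~Lvov, A.~Van Werde, On the satisfaction frequency of spectral characterization conditions, arXiv:2603.26932.

\bibitem{qiu2023}
L.~Qiu, W.~Wang, W.~Wang, H.~Zhang, Smith Normal Form and the generalized spectral characterization of graphs, Discrete Math. 346 (2023) 113177.

\bibitem{raza}
M.~Raza, O.~U.~Ahmad, M.~Shabbir, W.~Abbas, On the number of generalized cospectral mates of graphs, arXiv:2601.07373.

\bibitem{serre}
J.-P.~Serre, Local Fields, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{vw2025}
A.~Van Werde, Cokernel statistics for walk matrices of directed and weighted random graphs, Combin. Probab. Comput. 34 (2025).

\bibitem{vwloops}
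A.~Van Werde, A sufficient condition for generalized spectral characterization of graphs with loops, arXiv:2511.19625.

\bibitem{wang2013}
W.~Wang, Generalized spectral characterization of graphs revisited, Electron. J. Combin. 20 (4) (2013) \#P4.

\bibitem{wang2017}
W.~Wang, A simple arithmetic criterion for graphs being determined by their generalized spectra, J. Combin. Theory, Ser. B 122 (2017) 438--451.

\bibitem{wlw}
W.~Wang, J.~Luo, L.~Wang, On the levels of rational regular orthogonal matrices for generalized cospectral graphs, arXiv:2602.14213.

\bibitem{wang2006}
W.~Wang, C.-X.~Xu, A sufficient condition for a family of graphs being determined by their generalized spectra, European J. Combin. 27 (2006) 826--840.

\bibitem{xiang}
Z.~Xiang, Almost all graphs are determined by their generalized spectrum, arXiv:2610.11047.

\end{thebibliography}
\end{document}
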